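\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathscr W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}

\title{\textsc{Local rough path lifts of Gaussian processes}}
\author{Claude}
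\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rough path lift is local if its value on each interval is determined by the increments of the path there. Chevyrev and Ferrucci classified the local, square-integrable, H\"older lifts of fractional Brownian motion, and Han removed the assumption of square-integrability. We study local lifts of general Gaussian processes. We assume neither regularity nor integrability, and the lift need only be defined on a set of positive probability.

Under a non-degeneracy condition, which fractional Brownian motion satisfies for every $H\in(0,1)$, we prove that such a lift extends uniquely to almost every path and that each of its levels lies in a finite sum of Wiener chaoses. This leads to exact criteria for existence. In particular, a non-degenerate process with stationary increments and $d\ge2$ i.i.d.\ components has a local lift if and only if its variance function has a locally square-integrable derivative, and in that case it has a canonical H\"older lift.

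For fractional Brownian motion we classify all local L\'evy areas for every $H$. The answer changes at $H=\frac14$ and again at $H=\frac34,\frac56,\frac78,\ldots$. Finally, for $H\le\frac14$ we show that no set of positive measure carries a bounded local area, even a non-measurable one.
\end{abstract}

\tableofcontents

\section{Introduction}

A rough path above $X\colon[0,1]\to\R^d$ prescribes values $\bX^{(n)}_{s,t}$ for the $n$-fold iterated integrals of $X$ over $[s,t]$, subject to Chen's identity and to H\"older bounds \cite{Lyo98}. For a H\"older path such values can always be found \cite{LV07}, but the general constructions use $X$ outside $[s,t]$. Chevyrev and Ferrucci \cite{CF26} call a lift \emph{local} if $\bX_{s,t}$ is determined by the increments of $X$ on $[s,t]$. Their main stochastic theorem concerns fractional Brownian motion (fBm) with Hurst parameter $H\le\frac12$. For $H\le\frac14$ and $d\ge2$ there is no local square-integrable lift. For $H>\frac14$, every local square-integrable H\"older lift is a translate of the canonical lift of \cite{CQ02} by a deterministic rough path. They conjectured that square-integrability is superfluous, and that for $H\le\frac14$ a Borel set carrying a local lift must be null.

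Han \cite[Theorem 1.1]{Han26} proved this for Borel lifts. For $H\le\frac14$ he excludes a Borel local second level on any set of positive measure. For $\frac14<H\le\frac12$ he obtains the classification for lifts that are defined on a set of full measure and are $\eta$-H\"older with $\eta>(\lfloor1/H\rfloor+1)^{-1}$. Both papers treat fBm only, and both require each coordinate of the lift to depend only on the components named in its word. For non-local but causal lifts with $H\le\frac14$, see \cite{Xu26}. In this article we determine which non-degenerate Gaussian processes have local lifts, and we remove the remaining hypotheses from the results on fBm.

\paragraph{Automatic integrability.}
Our basic result is Theorem~\ref{thm:rigid}. It applies to every Gaussian process that is, in the sense of Definition~\ref{def:nd}, at least as rough as some fBm. The components may be correlated and the increments non-stationary. The theorem says that a measurable local solution of Chen's identity on a set of positive measure extends uniquely to almost every path, and that each of its levels is a polynomial in $X$. No regularity in $(s,t)$ is assumed.

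The main case is that of local \emph{additive} functionals. The square-integrable ones were described through their Wiener--It\^o expansions by Dobrushin and Kelbert \cite{DK83}. For Brownian motion they are processes with independent increments, and no moment assumption is needed; see \cite{Fel71}. In general we split off from $X$ a small random walk with independent steps. Given the remainder, the characteristic function of an additive functional factorises, and its logarithm can be differentiated in the direction of Cameron--Martin shifts.

\paragraph{Existence of local lifts.}
For processes at least as rough as fBm with $H=\frac34$, Theorem~\ref{thm:HS} shows that a local L\'evy area exists exactly when the classical area is a Hilbert--Schmidt form. For non-degenerate processes with stationary increments and $d\ge2$ i.i.d.\ components, Theorem~\ref{thm:stat} gives an explicit criterion for all levels. With $\sigma^2(t)=\E|X^1_{0,t}|^2$,
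\[
\text{a local lift exists}\quad\Longleftrightarrow\quad(\sigma^2)'\in L^2_{\rm loc}(\R)\;.
\]
If the condition fails there is not even a measurable local area on a set of positive measure. If it holds, the mollified signatures converge to a local H\"older rough path. For fBm the condition reads $H>\frac14$. It also covers processes that do not have covariance of finite $\rho$-variation for any $\rho<2$, the usual hypothesis for Gaussian rough paths \cite{FV10,FGGR16}, and it fails for some processes of Brownian regularity (Example~\ref{ex:stat}). Outside this stationary setting our existence criterion concerns the area only.

\paragraph{Fractional Brownian motion.}
Theorem~\ref{thm:fbm} lists all local areas of fBm for every $H\in(0,1)$. For $\frac14<H\le\frac34$ they differ from the canonical area by a deterministic increment and a Wiener integral. A further Wick power of the noise appears each time $H$ passes a value $1-\frac1{2m}$, $m\ge2$. The classification of H\"older lifts in \cite{CF26,Han26} follows, now on any set of positive measure and assuming locality in time only.

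We end with the areas of the deterministic part of \cite{CF26}, which are bounded on each path but need not be measurable. Theorem~\ref{thm:nonmeas} shows that for $H\le\frac14$ no set of positive measure carries a local one. Thus the second half of the conjecture holds with no measurability assumption on the lift.

\paragraph{Notation.}
We write $X_{s,t}=X_t-X_s$, and $F_I=F_{s,t}$ when $I=[s,t]$. The ordered simplex in $[s,t]^r$ is $\triangle^r[s,t]$. The integer $N$ is always a power of $2$, and $\pi_N$ is the partition of $[0,1]$ into $N$ equal cells. We denote by $\cP_N$ the space of continuous paths that start at $0$ and are affine on these cells, and set $\cP=\bigcup_N\cP_N$. Sobolev spaces are written $W^{r,2}$, and $\hat f(\xi)=\int e^{i\xi\cdot u}f(u)\dif u$. The symbol $\lesssim$ denotes inequality up to a constant.

\section{Local functionals of Gaussian processes}

Let $\P$ be a centred Gaussian measure on $\Omega=C_0([0,1],\R^d)$ and let $X$ be the canonical process. The increments $X_{s,u}$, $u\in[s,t]$, generate a $\sigma$-algebra $\cF_{s,t}$, and their coordinates span a closed subspace $\cH_{s,t}\subset L^2$. The space $\cH=\cH_{0,1}$ is dual to the Cameron--Martin space $\cK$. We write $\W^m$ for the $m$-th Wiener chaos, $\W^{\le m}$ for the sum of those of order at most $m$, and $\Delta_hF=F(\cdot+h)-F$. Random variables are identified up to null sets. We use the following standard facts \cite{Bog98,Jan97}.
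\begin{itemize}
\item[(G1)] Translations by $h\in\cK$ preserve null sets, and $h\mapsto F(\cdot+h)$ is continuous in probability. A random variable invariant under a dense set of such translations is constant.
\item[(G2)] $\Delta_h$ maps $\W^{\le m}$ into $\W^{\le m-1}$. For $F\in\W^m$ we call $K(h_1,\ldots,h_m)=\Delta_{h_1}\cdots\Delta_{h_m}F$ the \emph{kernel} of $F$. This identifies $\W^m$ with the space $\cH^{\odot m}$ of symmetric Hilbert--Schmidt $m$-linear forms on $\cK$. A variable in $L^2$ is $\cF_{s,t}$-measurable if and only if its $m$-th kernel lies in $\cH_{s,t}^{\odot m}$ for every $m$.
\item[(G3)] All $L^p$ norms, $p<\infty$, are equivalent on $\W^{\le m}$, and $\P(|F|\ge\frac12\|F\|_{L^2})\ge c_m>0$ for $F\in\W^{\le m}$, where $c_m$ depends only on $m$.
\item[(G4)] If the covariance of a centred Gaussian path $Z$ is dominated by that of $X$, then there is an independent centred Gaussian path $Y$ such that $Y+Z$ has law $\P$.
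\end{itemize}

\begin{defn}[Locality]\label{def:local}
Let $B\subset\Omega$ be Borel with $\P(B)>0$. A family $(\Gamma_{s,t})_{s\le t}$ of random variables with values in a Lie group is a \emph{local multiplicative functional on $B$} if each $\Gamma_{s,t}$ is $\cF_{s,t}$-measurable and, for each $s\le u\le t$, one has $\Gamma_{s,t}=\Gamma_{s,u}\Gamma_{u,t}$ a.s.\ on $B$. We omit ``on $B$'' if $B=\Omega$. Three cases concern us.
\begin{itemize}
\item For the group $(\R,+)$ we speak of a \emph{local additive functional}.
\item If $\Gamma=\bX$ takes values in a truncated tensor algebra over $\R^d$, with $\bX^{(0)}=1$ and $\bX^{(1)}_{s,t}=X_{s,t}$, we speak of a \emph{local lift}. It is \emph{geometric} if its values are group-like. It is \emph{$\eta$-H\"older} if there is a finite random variable $M$ such that, for each $n,s,t$, one has $|\bX^{(n)}_{s,t}|\le M|t-s|^{n\eta}$ a.s.\ on $B$.
\item If $d\ge2$ and $\Gamma=(X^1,X^2,\A)$ takes values in the Heisenberg group, we call $\A$ a \emph{local area}. Multiplicativity is then Chen's identity
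\begin{equation}\label{eq:chen}
\A_{s,t}-\A_{s,u}-\A_{u,t}=Q_{s,u,t}(X)\;,\qquad Q_{s,u,t}(x)=\tfrac12\big(x^1_{s,u}x^2_{u,t}-x^2_{s,u}x^1_{u,t}\big)\;.
\end{equation}
\end{itemize}
\end{defn}

This includes the stochastic lifts of \cite{CF26} and those of \cite{Han26}. Every local lift with a second level gives a local area, namely $\bX^{12}_{s,t}-\frac12X^1_{s,t}X^2_{s,t}$.

\begin{defn}[Non-degeneracy]\label{def:nd}
Let $\kappa\in(\frac12,1)$. We say that $\P$ is \emph{$\kappa$-non-degenerate} if $\cP$ is a dense subspace of $\cK$ and there is $C$ such that
\begin{equation}\label{eq:nd}
\|h\|_\cK^2\le C^2N^{2\kappa}\sum_{I\in\pi_N}|h_I|^2\qquad\text{for all $N$ and }h\in\cP_N\;.
\end{equation}
We denote by $q=q(\kappa)\ge1$ the largest integer with $q(1-\kappa)<\frac12$. Thus $q=1$ exactly when $\kappa\le\frac34$.
\end{defn}

The condition holds for every $\kappa$ if $\cK$ contains the Cameron--Martin space of Brownian motion as a dense subspace. By Lemma~\ref{lem:spectral} below, it holds for fBm whenever $\kappa\ge H$. We assume it for the rest of this section.

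Put $\lambda_N=C^{-1}N^{-\kappa}$. For $I\in\pi_N$ and $z\in\R^d$, let $\iota_Iz\in\cP_N$ have increment $\lambda_Nz$ on $I$ and be constant on the other cells. By \eqref{eq:nd}, the map $J_N\colon(z_I)_I\mapsto\sum_I\iota_Iz_I$ is a contraction from $\R^{Nd}$ to $\cK$. Let $\gamma_I$ be independent standard Gaussian vectors in $\R^d$. The covariance of
\[
Z=\sum_{I\in\pi_N}\iota_I\gamma_I
\]
is then dominated by that of $X$, so there is an independent $Y$ such that $Y+Z$ has law $\P$. Both $Y$ and $Z$ depend on $N$. Since $N\lambda_N^2\to0$, Doob's inequality gives $\E\|Z\|_\infty^2\to0$. A fixed $h\in\cP$ can be written, for large $N$, as
\begin{equation}\label{eq:shift}
h=\sum_{I\in\pi_N}\iota_Iz_I(h)\;,\qquad\max_I|z_I(h)|\lesssim N^{\kappa-1}\;.
\end{equation}

\begin{lem}\label{lem:stable}
If $X_n,X_n'$ have law $\P$ and $\|X_n-X_n'\|_\infty\to0$ in probability, then $F(X_n)-F(X_n')\to0$ in probability for every random variable $F$. In particular, for bounded $F$,
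\[
\E[F(Y+Z)\mid Y]-F(Y+Z)\to0\quad\text{in $L^1$ as }N\to\infty\;.
\]
\end{lem}
\begin{proof}
The first claim is clear for Lipschitz $F$, and such $F$ are dense for convergence in $\P$-probability. For the second, compare $Y+Z$ with $Y+Z'$, where $Z'$ is an independent copy of $Z$, and integrate out $Z'$.
\end{proof}

The next lemma is a version of Fr\'echet's characterisation of polynomials; compare \cite[\S5.10]{Bog98}.

\begin{lem}\label{lem:frechet}
If $F$ is a random variable and $\Delta_{h_0}\cdots\Delta_{h_m}F=0$ a.s.\ for all $h_0,\ldots,h_m\in\cP$, then $F\in\W^{\le m}$.
\end{lem}
\begin{proof}
By (G1), the hypothesis extends to all $h_i\in\cK$ and the case $m=0$ holds. Let $m\ge1$. By (G1) again, $K(h_1,\ldots,h_m)=\Delta_{h_1}\cdots\Delta_{h_m}F$ is deterministic and continuous. It is symmetric, and it is additive in each variable because $\Delta_{h+k}=\Delta_h+\Delta_k+\Delta_h\Delta_k$. Hence it is multilinear.

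Expand $X=\sum_j\xi_je_j$ in an orthonormal basis of $\cK$ and fix $n$. Let $T=\sum_{j>n}\xi_je_j$, and let $U_0,\ldots,U_m$ be independent copies of $(m+1)^{-1/2}\sum_{j\le n}\xi_je_j$, independent of $T$. Given $U_1,\ldots,U_m$, the law of $T+U_0-U_1-\cdots-U_m$ is equivalent to $\P$. Therefore, a.s.,
\[
2^mK(U_1,\ldots,U_m)=\sum_{b\in\{\pm1\}^m}b_1\cdots b_m\,F\Big(T+U_0+\sum_{i=1}^mb_iU_i\Big)\;.
\]
Every argument of $F$ has law $\P$. So the left-hand side is tight as $n$ varies, and by (G3) it is bounded in $L^2$. Its second moment is a constant times $\sum_{j_1,\ldots,j_m\le n}K(e_{j_1},\ldots,e_{j_m})^2$, so $K$ is Hilbert--Schmidt. Subtract from $F$ the element of $\W^m$ with kernel $K$, and conclude by induction.
\end{proof}

\begin{prop}\label{prop:additive}
Every local additive functional takes its values in $\W^{\le q}$.
\end{prop}
\begin{proof}
Let $F$ be the value of the functional on $[s,t]$. For each $N$ we have $F=\sum_{I\in\pi_N}F^I$ a.s., where $F^I$, the value on $I\cap[s,t]$, is a Borel function of the increments on $I$. Put $m=q+1$ and fix $h_1,\ldots,h_m\in\cP$ and $\theta\in\R$. We show that $G=\Delta_{h_1}\cdots\Delta_{h_m}F$ satisfies $e^{i\theta G}=1$ a.s. Since $\theta$ is arbitrary, this gives $G=0$, and Lemma~\ref{lem:frechet} applies.

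For $z\in\R^d$ define
\[
\phi_I(z)=\exp\big(i\theta F^I(Y+\iota_Iz)\big)\;,\qquad u_I(z)=\E[\phi_I(\gamma_I+z)\mid Y]\;,\qquad v_I=1-|u_I(0)|^2\;.
\]
By locality and the independence of the $\gamma_I$, for $h\in\cP_N$,
\begin{equation}\label{eq:factor}
\E\big[e^{i\theta F(Y+Z+h)}\mid Y\big]=\prod_{I\in\pi_N}u_I(z_I(h))\;.
\end{equation}
Let $V=\sum_Iv_I$. For $h=0$ the squared modulus of \eqref{eq:factor} is $\prod_I(1-v_I)\le e^{-V}$, and by Lemma~\ref{lem:stable} it tends to $1$ in probability. Hence $V\to0$ in probability.

The conditional variance of $\phi_I(\gamma_I)$ is $v_I$, and
\[
u_I(z)-u_I(0)=\E\big[(\phi_I(\gamma_I)-u_I(0))\,e^{z\cdot\gamma_I-|z|^2/2}\mid Y\big]\;.
\]
By Cauchy--Schwarz, the $C^m$ norm of $u_I-u_I(0)$ on the unit ball is at most $C_{m,d}\sqrt{v_I}$. Thus, on the event that $V$ is smaller than a constant depending only on $m$ and $d$, the principal logarithm $L_I=\log(u_I/u_I(0))$ is defined on the unit ball and $\|L_I\|_{C^m}\lesssim\sqrt{v_I}$.

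For $S\subset\{1,\ldots,m\}$ write $h_S=\sum_{j\in S}h_j$. On the event just described, and for large $N$, \eqref{eq:factor} gives
\begin{equation}\label{eq:alternating}
\prod_S\E\big[e^{i\theta F(Y+Z+h_S)}\mid Y\big]^{(-1)^{m-|S|}}=\exp\Big(\sum_I\Delta_{z_I(h_1)}\cdots\Delta_{z_I(h_m)}L_I(0)\Big)\;.
\end{equation}
By \eqref{eq:shift}, the exponent is bounded by a constant times
\[
N^{-m(1-\kappa)}\sum_I\sqrt{v_I}\le N^{\frac12-m(1-\kappa)}\sqrt V\le\sqrt V\;.
\]
So \eqref{eq:alternating} tends to $1$ in probability. By Lemma~\ref{lem:stable}, applied to each of the $2^m$ factors, its left-hand side differs from $e^{i\theta G(Y+Z)}$ by a term tending to $0$ in probability. The law of $G(Y+Z)$ does not depend on $N$, so $e^{i\theta G}=1$ a.s.
\end{proof}

The same splitting shows that almost every path can be assembled from finitely many pieces of paths in a given set of positive measure.

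\begin{lem}\label{lem:glue}
Let $\P(B)>0$. For each dyadic interval $I$ let $B_I\in\cF_I$ satisfy $\P(B\setminus B_I)=0$, and set $B^N=\bigcap_{I\in\pi_N}B_I$. Then $\P(B^N)\to1$.
\end{lem}
\begin{proof}
Let $p_I(z)=\P(Y+\iota_I(\gamma_I+z)\notin B_I\mid Y)$ and $p=\sum_Ip_I(0)$. Then
\[
\P(Y+Z\in B\mid Y)\le\prod_I(1-p_I(0))\le e^{-p}\;,
\]
so Lemma~\ref{lem:stable} gives $p\,\one_B(Y+Z)\to0$ in probability. Splitting according to whether the density of $\gamma_I+z$ with respect to $\gamma_I$ exceeds $2$, we get
\[
p_I(z)\le2p_I(0)+\P\big(z\cdot\gamma_I+\tfrac12|z|^2>\log2\big)\;.
\]
Fix $h\in\cP$ and take $z=z_I(h)$. By \eqref{eq:shift} the last term is $o(1/N)$, uniformly in $I$. Hence, for every $\delta>0$,
\[
\P(X\in B,\ X+h\notin B^N)\le\P(Y+Z\in B,\ p>\delta)+2\delta+o(1)=2\delta+o(1)\;.
\]
By absolute continuity, $\P((B+h)\setminus B^N)\to0$. As $h$ ranges over a countable subgroup of $\cP$ that is dense in $\cK$, the sets $B+h$ cover a set of full measure, by (G1). The claim follows.
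\end{proof}

\begin{thm}[Automatic integrability]\label{thm:rigid}
Let $\P$ be $\kappa$-non-degenerate and let $\P(B)>0$.
\begin{itemize}
\item[(a)] Every local multiplicative functional on $B$ agrees a.s.\ on $B$ with a unique local multiplicative functional on $\Omega$.
\item[(b)] Every local additive functional takes values in $\W^{\le q}$, every local area in $\W^{\le\max(2,q)}$, and the $n$-th level of every local lift has its coordinates in $\W^{\le nq}$. In particular, all of them have moments of every order.
\end{itemize}
\end{thm}
\begin{proof}
(a) Take $B_I=\{\P(B\mid\cF_I)>0\}$. An event in $\cF_I$ that holds a.s.\ on $B$ also holds a.s.\ on $B_I$. This applies to the identity $\Gamma_{s,t}=\Gamma_{s,u}\Gamma_{u,t}$ whenever $[s,t]\subset I$. Let $\Gamma^N_{s,t}$ be the ordered product of the $\Gamma_{I\cap[s,t]}$ over $I\in\pi_N$. Almost surely on $B^N$, we have $\Gamma^N_{s,t}=\Gamma^N_{s,u}\Gamma^N_{u,t}$, and $\Gamma^{N'}_{s,t}=\Gamma^N_{s,t}$ for all $N'\ge N$. By Lemma~\ref{lem:glue}, the sequence $\Gamma^N_{s,t}$ is a.s.\ eventually constant. Its limit is $\cF_{s,t}$-measurable, multiplicative, and equal to $\Gamma_{s,t}$ a.s.\ on $B$. Any other extension agrees with $\Gamma$ a.s.\ on $B_I$ for subintervals of $I$. It therefore agrees with $\Gamma^N$ a.s.\ on $B^N$, which proves uniqueness. Note that the extension of a lift or area is again a lift or area.

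(b) The first claim is Proposition~\ref{prop:additive}. Suppose that $F_{s,t}$ is $\cF_{s,t}$-measurable and that $F_{s,t}-F_{s,u}-F_{u,t}\in\W^{\le D}$ for all $s\le u\le t$, where $D\ge q$. For $h_0,\ldots,h_D\in\cP$, the family $\Delta_{h_0}\cdots\Delta_{h_D}F_{s,t}$ is a local additive functional. By Proposition~\ref{prop:additive} it is annihilated by $q+1$ further differences, so $F_{s,t}\in L^2$ by Lemma~\ref{lem:frechet}. The projection of $F$ onto any chaos of order greater than $D$ is local and additive, and so vanishes by Proposition~\ref{prop:additive}. Thus $F_{s,t}\in\W^{\le D}$. For areas, apply this to \eqref{eq:chen}. For lifts, apply it inductively to
\[
\bX^{(n)}_{s,t}-\bX^{(n)}_{s,u}-\bX^{(n)}_{u,t}=\sum_{0<j<n}\bX^{(j)}_{s,u}\otimes\bX^{(n-j)}_{u,t}\;.\qedhere
\]
\end{proof}

\begin{rem}
The degree $q$ for additive functionals is attained by fBm with $H=\kappa$ (Theorem~\ref{thm:fbm}). Some roughness is necessary: if $X$ is $C^1$, then $\int_s^t\psi(\dot X_u)\dif u$ is local and additive for every continuous $\psi$, and it need not be integrable.
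\end{rem}

\section{Existence of local lifts}

In this section $d\ge2$. For $h\in\cP$ let $\A^{\rm cl}_{s,t}(h)=\frac12\int_s^t(h^1_{s,u}\dif h^2_u-h^2_{s,u}\dif h^1_u)$ be the classical area, and let
\[
\fa_{s,t}(h,k)=\A^{\rm cl}_{s,t}(h+k)-\A^{\rm cl}_{s,t}(h)-\A^{\rm cl}_{s,t}(k)
\]
be the associated bilinear form. We write $h^I$ for the path that has the increments of $h$ on $I$ and is constant elsewhere.

\begin{lem}\label{lem:diag}
Let $\P$ be $\kappa$-non-degenerate, let $\A$ be a local area, and let $K_{s,t}$ be the kernel of the projection of $\A_{s,t}$ onto $\W^2$. Then for $h,k\in\cP_N$,
\[
K_{s,t}(h,k)-\fa_{s,t}(h,k)=\sum_{I\in\pi_N}K_{s,t}(h^I,k^I)\;.
\]
\end{lem}
\begin{proof}
The kernel exists by Theorem~\ref{thm:rigid}. Both $\A$ and $\A^{\rm cl}$ satisfy \eqref{eq:chen}, so $D=K-\fa$ is additive in $(s,t)$. Moreover, $D_{s,t}(h,k)$ depends only on the increments of $h$ and $k$ on $[s,t]$, and it vanishes if either path is constant there. Hence
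\[
D_{s,t}(h,k)=\sum_ID_{I\cap[s,t]}(h^I,k^I)=\sum_ID_{s,t}(h^I,k^I)\;.
\]
Finally $\fa_{s,t}(h^I,k^I)=0$, since $h^I$, $k^I$ and $h^I+k^I$ trace straight segments.
\end{proof}

\begin{thm}[Hilbert--Schmidt criterion]\label{thm:HS}
Let $\P$ be $\frac34$-non-degenerate. There is a local area on some set of positive measure if and only if, for all $s<t$, the form $\fa_{s,t}$ is the restriction to $\cP$ of an element of $\cH_{s,t}^{\odot2}$. In that case, any two local areas differ by a local additive functional with values in $\W^{\le1}$.
\end{thm}
\begin{proof}
Let $\A$ be a local area, which by Theorem~\ref{thm:rigid} we may take to be defined on $\Omega$. For $K\in\cH^{\otimes2}$, the Hilbert--Schmidt norm of $K(J_N\cdot,J_N\cdot)$ tends to $0$. Indeed, $J_N$ is a contraction, so it suffices to consider $K=\ell\otimes\ell'$ with $\ell,\ell'\in\Omega^*$, and then the squared norm is $\E\ell(Z)^2\,\E\ell'(Z)^2\to0$. By \eqref{eq:shift} and Cauchy--Schwarz, for fixed $h,k\in\cP$,
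\[
\Big|\sum_{I\in\pi_N}K_{s,t}(h^I,k^I)\Big|\lesssim N^{-1/2}\,N^{1/2}\,\|K_{s,t}(J_N\cdot,J_N\cdot)\|_{\rm HS}\to0\;.
\]
Lemma~\ref{lem:diag} now gives $\fa_{s,t}=K_{s,t}$ on $\cP$.

Conversely, let $W_{s,t}\in\W^2$ have kernel $\fa_{s,t}\in\cH_{s,t}^{\odot2}$. Comparing kernels on the dense subspace $\cP$, we find $W_{s,t}-W_{s,u}-W_{u,t}=Q_{s,u,t}(X)-\E Q_{s,u,t}(X)$. Since $(s,t)\mapsto-Q_{0,s,t}(X)$ solves \eqref{eq:chen}, the family $W_{s,t}-\E Q_{0,s,t}(X)$ is a local area. The last claim is Proposition~\ref{prop:additive}.
\end{proof}

\subsection{Processes with stationary increments}

Let $X$ now be the restriction to $[0,1]$ of a continuous centred Gaussian process on $\R$ with i.i.d.\ components and stationary increments. There is a symmetric measure $\mu$ with $\int(1+\xi^2)^{-1}\mu(\mathrm d\xi)<\infty$ such that
\[
\E\Big|\int f\dif X^1\Big|^2=\int|\hat f|^2\dif\mu
\]
for step functions $f$. Put $\sigma^2(t)=\E|X^1_{0,t}|^2$. We write $\cH^1$ and $\cK^1$ for the spaces of one component, and we identify a path in $\cK^1$ with its derivative, so that the duality is $\int fg$. The Fourier transform embeds $(\cH^1)^{\otimes m}$ isometrically into $L^2(\mu^{\otimes m})$. Forms are extended complex-multilinearly, and $\omega_\xi(u)=e^{i\xi u}\one_{[0,1]}(u)$. We consider the condition
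\begin{equation}\label{eq:lower}
\mu(\mathrm d\xi)\ge c|\xi|^{1-2\kappa}\dif\xi\quad\text{outside a compact set, for some $c>0$ and }\kappa\in(\tfrac12,1)\;.
\end{equation}

\begin{lem}\label{lem:spectral}
Under \eqref{eq:lower}, $\P$ is $\kappa$-non-degenerate. The step functions obtained by sampling $\omega_\xi$ at the left endpoints of $\pi_N$ converge to $\omega_\xi$ in $\cK^1$. The Fourier transform of $K\in(\cH^1)^{\otimes m}$ is $K(\omega_{\xi_1},\ldots,\omega_{\xi_m})$.
\end{lem}
\begin{proof}
Put $r=\kappa-\frac12$. We claim that $\|f\|_{W^{-r,2}(\R)}\lesssim\|f\|_{\cH^1}$ for step functions supported in $[0,1]$. Otherwise there are such $f_n$ with $\|f_n\|_{W^{-r,2}}=1$ and $\|f_n\|_{\cH^1}\to0$. The entire functions $\hat f_n$ are locally uniformly bounded, so a subsequence converges locally uniformly. By \eqref{eq:lower} the limit vanishes for large real $\xi$, and hence everywhere. Together with \eqref{eq:lower}, this gives $\|f_n\|_{W^{-r,2}}\to0$ along the subsequence, a contradiction.

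By duality, $\|g\|_{\cK^1}\lesssim\|g\|_{W^{r,2}(\R)}$ for $g$ supported in $[0,1]$. If $g$ is constant on the cells of $\pi_N$, then $\hat g$ is the product of $\hat\one_{[0,1/N]}$ and a $2\pi N$-periodic function. Summing over periods and using $\sum_jj^{2r-2}<\infty$, we get $\|g\|_{W^{r,2}}\lesssim N^r\|g\|_{L^2}$. This proves \eqref{eq:nd}. It also shows that consecutive samplings of $\omega_\xi$ differ by $O(N^{r-1})$ in $\cK^1$, so they converge.

The formula for the Fourier transform holds for tensor products of step functions. It passes to limits, since convergence in $(\cH^1)^{\otimes m}$ implies pointwise convergence of $K(\omega_{\xi_1},\ldots,\omega_{\xi_m})$. Finally, an element of $\cH^1$ that annihilates the dyadic step functions annihilates every $\omega_\xi$, and so is zero. Thus $\cP$ is dense in $\cK$.
\end{proof}

Fix a smooth even probability density $\chi$ supported in $[-1,1]$, and let $\chi_\eps=\eps^{-1}\chi(\cdot/\eps)$ and $X^\eps=X*\chi_\eps$. For bounded $f,g$ on $[0,1]$, the classical area of the planar path with velocity $(f,g)$ is
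\[
\fb(f,g)=\iint_{u<v}f(u)g(v)\dif u\dif v-\frac12\int f\int g=-\fb(g,f)\;.
\]

\begin{thm}[Existence of local lifts]\label{thm:stat}
Let $d\ge2$ and assume \eqref{eq:lower}. The following are equivalent.
\begin{itemize}
\item[(i)] There is a local area on some set of positive measure.
\item[(ii)] $\sum_{n\ge1}n^{-2}\mu([n,n+1))^2<\infty$.
\item[(iii)] $\sigma^2\in W^{1,2}_{\rm loc}(\R)$.
\item[(iv)] The iterated integrals of $X^\eps$ of order at most $4$ converge in $L^2$ to a local geometric lift, which has a version that is an $\eta$-H\"older rough path for every $\eta\in(\frac15,\frac14)$.
\end{itemize}
The implications \textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}$\Rightarrow$\textup{(i)} do not require \eqref{eq:lower}.
\end{thm}
\begin{proof}
The implication (iv)$\Rightarrow$(i) is immediate.

\smallskip\noindent(i)$\Rightarrow$(ii). By Theorem~\ref{thm:rigid} the area extends to $\Omega$. Let $K(f,g)$ be the kernel $K_{0,1}$ of Lemma~\ref{lem:diag}, evaluated at $f$ in the first component and $g$ in the second. For step functions on $\pi_N$, that lemma reads
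\[
K(f,g)-\fb(f,g)=\sum_If|_I\,g|_I\,K(\one_I,\one_I)\;.
\]
The right-hand side is symmetric in $f$ and $g$. So $\fb$ is the antisymmetric part of $K$, and is Hilbert--Schmidt. By Lemma~\ref{lem:spectral}, the Fourier transform $\tau$ of $\one_{\triangle^2[0,1]}$ lies in $L^2(\mu\otimes\mu)$. Now
\[
i\xi\,\tau(\xi,\zeta)=\hat\one_{[0,1]}(\xi+\zeta)-\hat\one_{[0,1]}(\zeta)\;.
\]
If $\xi,-\zeta\in[n,n+1)$, the first term has modulus at least $2\sin\frac12$ and the second at most $2/n$. Hence $|\tau|\gtrsim1/n$ there for $n\ge3$, and (ii) follows.

\smallskip\noindent(ii)$\Rightarrow$(iii). As distributions, $\rho:=\frac12(\sigma^2)'=\int\xi^{-1}\sin(t\xi)\,\mu(\mathrm d\xi)$. Up to a smooth function and a constant factor, this is the Fourier transform of the signed measure $\nu=\xi^{-1}\one_{|\xi|\ge1}\mu$. By (ii), the masses that $|\nu|$ gives to unit intervals are square-summable. Young's inequality for sequences then shows that the convolution of $\nu$ with any Schwartz function is in $L^2$. So $\psi\rho\in L^2$ for all $\psi\in C_c^\infty(\R)$.

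\smallskip\noindent(iii)$\Rightarrow$(iv). We estimate the chaos expansion of the signature; see \cite{CasF24} for such expansions under stronger assumptions on the covariance. The odd functions $\rho_\eps=\rho*\chi_\eps*\chi_\eps$ converge to $\rho$ in $L^2[-1,1]$. The noise $\dot X^\eps$ has covariance $\rho_\eps'(u-v)$ and spectral measure $\mu_\eps=\hat\chi(\eps\xi)^2\mu$. Fix $[s,t]\subset[0,1]$, put $\ell=t-s$, and write $\|k\|_\mu=\|\hat k\|_{L^2(\mu^{\otimes r})}$ for a function $k$ of $r$ variables.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:simplex}
\|\one_{\triangle^r[s,t]}\|_\mu\lesssim\ell^{r/4}\;.
\end{equation}
The square of the corresponding norm for $\mu_\eps$ is the integral of $\prod_i\rho_\eps'(u_i-v_i)$ over $u,v\in\triangle^r[s,t]$. Integrate out $u_i$ for odd $i$ and $v_i$ for even $i$. Each of these variables ranges between its two neighbours, neither of which is being integrated. Call the remaining variables $x_1,\ldots,x_r$, and set $x_0=s$ and $x_{r+1}=t$. The result is bounded by
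\[
\int_{[s,t]^r}\prod_{i=1}^r\big(|\rho_\eps(x_{i+1}-x_i)|+|\rho_\eps(x_i-x_{i-1})|\big)\dif x\;.
\]
Expand the product. In each term, the $i$-th factor joins $x_i$ to one of its neighbours. Integrate out, one at a time, any $x_i$ that occurs in no remaining factor but its own. Each costs at most $\|\rho_\eps\|_{L^1[-\ell,\ell]}\lesssim\ell^{1/2}$. What remains is a product of terms $\rho_\eps(x_{i+1}-x_i)^2$ in disjoint pairs of variables, each of which costs at most $\ell\|\rho_\eps\|^2_{L^2[-1,1]}$. The total is $O(\ell^{r/2})$ uniformly in $\eps$, and \eqref{eq:simplex} follows by Fatou's lemma.

\emph{Step 2.} By Wick's formula, an iterated integral of $X^\eps$ of order $n\le4$ is a sum over sets $P$ of disjoint pairs in $\{1,\ldots,n\}$ that join equal letters. The term for $P$ is the Wick integral against $\dot X^\eps$ of a function $k_P^\eps$ of $r=n-2|P|$ variables. This function is obtained from $\one_{\triangle^n[s,t]}\prod_{\{i,j\}\in P}\rho_\eps'(u_i-u_j)$ by integrating out the paired variables. The term is thus a multiple Wiener integral against $X$ with Fourier kernel $\hat k_P^\eps\prod_i\hat\chi(\eps\xi_i)$. By dominated convergence, it converges in $L^2$ provided that $k^\eps_P$ converges in $\|\cdot\|_\mu$. We show that it does, with $\|k_P^\eps\|_\mu\lesssim\ell^{n/4}$. For $P=\emptyset$ this is \eqref{eq:simplex}.

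Let $|P|=1$, so that $r\le2$. The two paired variables range over a triangle or a rectangle. Consequently $k_P^\eps$ is $\one_{\triangle^r[s,t]}$ times a linear combination of terms
\[
2\int_0^{b-a}\rho_\eps(x)\dif x=2\int_0^\ell\rho_\eps(x)\,\one_{\{b-a>x\}}\dif x\;,
\]
where $a\le b$ are taken from $s$, $t$ and the unpaired variables. For $r=1$, the set $\triangle^r[s,t]\cap\{b-a>x\}$ is a subinterval of $[s,t]$. For $r=2$ it is a triangle $\triangle^2[s',t']$ with $[s',t']\subset[s,t]$, or a difference of two such triangles, or the translate of $\triangle^2[s,t-x]$ by $(0,x)$. The norm $\|\cdot\|_\mu$ is invariant under translations. By \eqref{eq:simplex} and Minkowski's inequality,
\[
\|k_P^\eps\|_\mu\lesssim\ell^{r/4}\|\rho_\eps\|_{L^1[0,\ell]}\lesssim\ell^{n/4}\;.
\]
Since $k_P^\eps$ is linear in $\rho_\eps$, the same bound gives convergence.

Let $|P|=2$, so that $n=4$ and $r=0$. Integrate out $u_1,u_3$ for the pairings $(12)(34)$ and $(14)(23)$, and $u_1,u_4$ for $(13)(24)$. Since $\rho_\eps(0)=0$, we are left with integrals over $s<x<y<t$ of products of two factors, each of the form $\rho_\eps(x-s)$, $\rho_\eps(y-s)$, $\rho_\eps(t-x)$ or $\rho_\eps(y-x)$. By Cauchy--Schwarz these are $O(\ell)$ and converge.

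\emph{Step 3.} By (G3) the convergence holds in every $L^p$, $p<\infty$. So the limit $\bX$ is multiplicative and group-like, and $\|\bX^{(n)}_{s,t}\|_{L^p}\lesssim\ell^{n/4}$. Kolmogorov's criterion in the free nilpotent group \cite[Appendix A]{FV10} gives the H\"older version. For $\eps<\delta$, the signature of $X^\eps$ over $[s+\delta,t-\delta]$ is $\cF_{s,t}$-measurable. Letting $\eps\to0$ and then $\delta\to0$ shows that $\bX$ is local.
\end{proof}

\begin{expl}\label{ex:stat}
If $\mu$ has density $|\xi|^{1/2}\log^{-a}(2+|\xi|)$, then a local lift exists if and only if $a>\frac12$. Here $\sigma^2(t)$ is comparable to $t^{1/2}|\log t|^{-a}$ near $0$, so the covariance has infinite $p$-variation for every $p<2$.

If $\mu=\mathrm d\xi+\sum_{k\ge1}2^k(\delta_{2^k}+\delta_{-2^k})$, then $\sigma^2(t)$ is comparable to $t$, as for Brownian motion, but (ii) fails and there is no local area. Deleting the term $\mathrm d\xi$ shows that some lower bound on $\mu$ is needed. A lacunary series that is constant on an interval is constant \cite[Ch.~V, \S6]{Zyg02}, so in that case $\cH_{s,t}=\cH$ for all $s<t$, and $-Q_{0,s,t}(X)$ is a local area.
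\end{expl}

\section{Local lifts of fractional Brownian motion}

Let $X$ be fBm with Hurst parameter $H\in(0,1)$, so that $\mu=\mu_H=c_H|\xi|^{1-2H}\dif\xi$. Then \eqref{eq:lower} holds with $\kappa=\max(H,\frac34)$. We write $q_H$ for the corresponding value of $q$. Thus $q_H=1$ for $H\le\frac34$, and $q_H=m$ for $1-\frac1{2m}<H\le1-\frac1{2m+2}$. Condition (ii) of Theorem~\ref{thm:stat} is $\sum n^{-4H}<\infty$. For $H>\frac14$ we denote the canonical lift and area by $\overline\bX$ and $\overline\A$.

By \cite{Jol07}, $\cH^1$ is the space $\cS^H$ of distributions in $W^{1/2-H,2}(\R)$ supported in $[0,1]$. Multiplication by the indicator of an interval is bounded on this space, because $|\frac12-H|<\frac12$ \cite{Str67}. For $1\le m\le q_H$ put $H_m=1-m(1-H)$. The composition formula for Riesz kernels shows that $\mu_H^{*m}$ is a multiple of $\mu_{H_m}$. For $f\in\cS^{H_m}$ and a word $\alpha=\alpha_1\ldots\alpha_m$ we can therefore define
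\[
R^\alpha(f)=\int f(u)\,{:}\dot X^{\alpha_1}_u\cdots\dot X^{\alpha_m}_u{:}\dif u
\]
as the multiple Wiener integral with Fourier kernel $\hat f(\xi_1+\cdots+\xi_m)$. For $m=1$ this is a Wiener integral, and for $m\ge2$ it is an integral against a Hermite process \cite{DM79,Taq79}. The variable $R^\alpha(f\one_{[s,t]})$ is $\cF_{s,t}$-measurable. Indeed, for $f\in C_c^\infty(s,t)$ it is the limit of the same expression with $X^\eps$ in place of $X$, and the general case follows by density.

\begin{thm}[Local lifts of fBm]\label{thm:fbm}
Let $H\in(0,1)$ and $\P(B)>0$. All identities below are understood a.s.\ on $B$.
\begin{itemize}
\item[(a)] The local additive functionals on $B$ are exactly
\begin{equation}\label{eq:class}
F_{s,t}=\varphi_{s,t}+\sum_{1\le|\alpha|\le q_H}R^\alpha\big(f_\alpha\one_{[s,t]}\big)\;,
\end{equation}
where $\varphi\colon[0,1]\to\R$ is any deterministic function and $f_\alpha\in\cS^{H_{|\alpha|}}$.
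\item[(b)] Let $d\ge2$. If $H\le\frac14$, there is no local area on $B$. If $H>\frac14$, the local areas on $B$ are exactly $\overline\A+F$ with $F$ as in \eqref{eq:class}.
\item[(c)] Let $H\in(\frac14,\frac12]$ and $\eta>H/2$. If two local $\eta$-H\"older lifts on $B$ agree below level $n\ge2$, then at level $n$ they differ by the increments of a deterministic $n\eta$-H\"older path. In particular, let $(\lfloor1/H\rfloor+1)^{-1}<\eta<H$. Then every local, geometric, $\eta$-H\"older lift on $B$ with $\lfloor1/H\rfloor$ levels has the form
\begin{align*}
\bX^{(2)}_{s,t}&=\overline\bX{}^{(2)}_{s,t}+\varphi^{(2)}_{s,t}\;,\\
\bX^{(3)}_{s,t}&=\overline\bX{}^{(3)}_{s,t}+\int_s^t\varphi^{(2)}_{s,u}\otimes\mathrm dX_u+\int_s^t\mathrm dX_u\otimes\varphi^{(2)}_{u,t}+\varphi^{(3)}_{s,t}\;,
\end{align*}
for a deterministic geometric $\eta$-H\"older rough path $(0,\varphi^{(2)},\varphi^{(3)})$. The third level is omitted if $H>\frac13$.
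\end{itemize}
\end{thm}

The first sentence of (b) is essentially Han's theorem, and the formulas in (c) are those of \cite{CF26}.

\begin{proof}
(a) We have seen that \eqref{eq:class} is local, and it is clearly additive. Conversely, by Theorem~\ref{thm:rigid} we may assume that $B=\Omega$ and $F_{s,t}\in\W^{\le q_H}$. Each chaos projection of $F$ is local and additive, and the zeroth gives $\varphi$.

Let $K_{s,t}\in(\cH^1)^{\otimes m}$ be the component of the $m$-th kernel that corresponds to a word $\alpha$, and put $f_{s,t}=K_{s,t}(\cdot,1,\ldots,1)$. Then $f_{s,t}\in\cH^1_{s,t}$, and it is additive in $(s,t)$. Multiplying $f_{0,1}=f_{0,s}+f_{s,t}+f_{t,1}$ by $\one_{[s,t]}$ gives $f_{s,t}=f_{0,1}\one_{[s,t]}$. As in Lemma~\ref{lem:diag}, locality and additivity give, for step functions $g_i$ on $\pi_N$,
\[
K_{s,t}(g_1,\ldots,g_m)=\sum_I(g_1\cdots g_m)|_I\,K_{s,t}(\one_I,\ldots,\one_I)=f_{s,t}(g_1\cdots g_m)\;.
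\]
Take for $g_i$ the sampling of $\omega_{\xi_i}$. By Lemma~\ref{lem:spectral}, the Fourier transform of $K_{s,t}$ is $\hat f_{s,t}(\xi_1+\cdots+\xi_m)$. In particular $\hat f_{0,1}\in L^2(\mu_H^{*m})$, so $f_{0,1}\in\cS^{H_m}$. This proves \eqref{eq:class} with $f_\alpha=f_{0,1}/m!$.

(b) This follows from Theorem~\ref{thm:stat} and (a), since two local areas differ by a local additive functional.

(c) Each coordinate $F$ of the difference at level $n$ is a local additive functional on $B$. It therefore agrees on $B$ with a Gaussian family $\varphi_{s,t}+\sum_{\alpha=1}^d\int_s^tf_\alpha\dif X^\alpha$. By the H\"older assumption there are constants $M,p>0$ such that, for all $s<t$, this Gaussian variable has modulus at most $M|t-s|^{n\eta}$ with probability at least $p$. Bounding its density, we get $\|f_\alpha\one_I\|_{\cH^1}\lesssim|I|^{n\eta}$. On the other hand, the embedding $\cS^H\subset L^2$ and scaling give
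\[
\|f_\alpha\|^2_{L^2(I)}\lesssim|I|^{1-2H}\|f_\alpha\one_I\|_{\cH^1}^2\;.
\]
Summing over $I\in\pi_N$ yields $\|f_\alpha\|_{L^2}^2\lesssim N^{2H-2n\eta}\to0$. So $F=\varphi$, and $\varphi$ is $n\eta$-H\"older.

For the last claim, note that $(\lfloor1/H\rfloor+1)^{-1}>H/2$. Comparing $\bX$ with $\overline\bX$ gives $\varphi^{(2)}$, which is antisymmetric because both lifts are geometric. By the converse part of the classification in \cite[Section 3]{CF26}, the displayed formulas with $\varphi^{(3)}=0$ define a local, geometric, $\eta$-H\"older lift. Comparing $\bX$ with this lift gives $\varphi^{(3)}$. It is Lie-valued, being the difference of two group-like elements that agree at lower levels.
\end{proof}

\subsection{Dropping the measurability assumption}

We now use the pathwise notion from \cite[Section 2]{CF26}. A \emph{local area process} on an arbitrary set $B\subset\Omega$ assigns to each $x\in B$ a bounded function $(s,t)\mapsto\A_{s,t}(x)$ satisfying Chen's identity for $x$, in such a way that $\A_{s,t}(x)=\A_{s,t}(x')$ whenever $x$ and $x'$ have the same increments on $[s,t]$. Nothing is assumed about the dependence on $x$ beyond this.

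Mixed differences along shifts with disjoint supports, and oscillating test functions, are also the basis of Han's argument for $H\le\frac14$. He uses measurability to bound the area on an event of positive probability. We instead find four individual paths that already give a contradiction.

\begin{lem}\label{lem:rect}
Let $\A$ be a local area process on $B$. Suppose that $x^{ab}=y+(au,bv,0,\ldots,0)\in B$ for all $a,b\in\{\pm1\}$. Then
\[
D_{s,t}=\frac14\sum_{a,b}ab\,\A_{s,t}(x^{ab})
\]
is bounded, satisfies Chen's identity for $(u,v)$, and vanishes on every interval on which $u$ or $v$ is constant.
\end{lem}
\begin{proof}
By bilinearity, $\frac14\sum_{a,b}ab\,Q(x^{ab})=Q(u,v)$. If $u$ is constant on $[s,t]$, then $\A_{s,t}(x^{ab})$ does not depend on $a$, and likewise for $v$ and $b$.
\end{proof}

\begin{rem}
In \cite[Section 2]{CF26} a $\frac12$-H\"older path $(u,v)$ is constructed on which no area process vanishes on all axis-parallel segments. By Lemma~\ref{lem:rect}, the four paths $(\pm u,\pm v)$ carry no local area process. So homogeneity is not needed to exclude local area processes on $\frac12$-H\"older paths.
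\end{rem}

\begin{thm}\label{thm:nonmeas}
Let $H\le\frac14$ and $d\ge2$. If $B\subset\Omega$ carries a local area process, then every Borel subset of $B$ is null for the law of fBm.
\end{thm}
\begin{proof}
Fix $n\ge1$, and put $\ell=2^{-n}$ and $I_n=[\ell,2\ell]$. For $j\ge1$ let $c_j$ and $s_j$ be the functions $j^{1/2-H}\cos(2\pi jt/\ell)$ and $j^{1/2-H}\sin(2\pi jt/\ell)$ on $I_n$, extended by zero. For $f\in\cH^1$ we have $f\one_{I_n}\in W^{1/2-H,2}(\R)$, and its periodisation lies in the periodic Sobolev space of the same order. So there is $C_n$ such that
\begin{equation}\label{eq:bessel}
\sum_j\Big(\int fc_j\Big)^2+\sum_j\Big(\int fs_j\Big)^2\le C_n\|f\|_{\cH^1}^2\;.
\end{equation}
Direct integration gives $\fb(c_j,s_j)=\frac{\ell^2}{4\pi}j^{-2H}$. As $H\le\frac14$, we can choose $r$ with
\begin{equation}\label{eq:large}
\sum_{j\le r}\fb(c_j,s_j)^2>(2C_n\,n4^n)^2\;.
\end{equation}

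Divide $I_n$ into many equal cells. Let $\tilde c_j$ be $2c_j$ on the odd cells and $0$ elsewhere, and let $\tilde s_j$ be $2s_j$ on the even cells and $0$ elsewhere. As the mesh tends to $0$, these functions converge weakly in $L^2$ to $c_j$ and $s_j$. They therefore converge in the norm of $\cK^1$, because $\cH^1$ embeds compactly in $L^2[0,1]$. Their primitives converge uniformly, so $\fb(\tilde c_j,\tilde s_j)\to\fb(c_j,s_j)$. For a fine enough mesh, the functions $\tilde c_j,\tilde s_j$, $j\le r$, thus satisfy \eqref{eq:large}, and they satisfy \eqref{eq:bessel} with $2C_n$ in place of $C_n$.

Let $U_n,V_n$ be the paths starting at $0$ with
\[
\dot U_n=(2C_n)^{-1/2}\sum_{j\le r}\gamma_{n,j}\tilde c_j\;,\qquad\dot V_n=(2C_n)^{-1/2}\sum_{j\le r}\gamma'_{n,j}\tilde s_j\;,
\]
where all the $\gamma_{n,j},\gamma'_{n,j}$ are independent standard Gaussians. The covariances of $U_n$ and $V_n$ are dominated by that of $X^1$, and $\|\fb(\dot U_n,\dot V_n)\|_{L^2}\ge n4^n$. By (G4) and Jensen's inequality, $\E\|U_n\|_\infty$ and $\E\|V_n\|_\infty$ are at most $\E\|X^1\|_\infty$. So
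\[
U=\sum_n2^{-n}U_n\;,\qquad V=\sum_n2^{-n}V_n
\]
are independent continuous Gaussian paths, and their covariances are again dominated by that of $X^1$. The classical areas $A_n=4^{-n}\fb(\dot U_n,\dot V_n)$ of $(U,V)$ over the intervals $I_n$ are independent elements of the second chaos, with $\|A_n\|_{L^2}\ge n$. By (G3) and the Borel--Cantelli lemma, $\sup_n|A_n|=\infty$ a.s.

Suppose that $B_0\subset B$ is Borel with $\P(B_0)>0$. For $\delta\in(0,1]$, (G4) and symmetry give a path $Y^\delta$, independent of $(U,V)$, such that each of
\[
X^{ab}=Y^\delta+(a\delta U,b\delta V,0,\ldots,0)\;,\qquad a,b\in\{\pm1\}\;,
\]
has law $\P$. By Lemma~\ref{lem:stable}, the probability that all four lie in $B_0$ tends to $\P(B_0)$ as $\delta\to0$. We can therefore fix $\delta$ and an outcome for which all four lie in $B$ and $\sup_n|A_n|=\infty$. Let $D$ be as in Lemma~\ref{lem:rect}. On each cell of $I_n$ one of $U,V$ is constant, so both $D$ and the classical area of $(\delta U,\delta V)$ vanish there. Chen's identity then gives $D_{I_n}=\delta^2A_n$ for every $n$. This contradicts the boundedness of $D$.
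\end{proof}

Unbounded local areas exist on all of $\Omega$ by the axiom of choice \cite[Section 2.2]{CF26}. Theorems~\ref{thm:fbm}(b) and~\ref{thm:nonmeas} show that, for $H\le\frac14$, a local area on a set of positive measure can be neither measurable nor bounded on each path.

\begin{rem}
Measurability cannot be dropped from Theorem~\ref{thm:fbm}, and the set $B$ in Theorem~\ref{thm:nonmeas} can have full outer measure. Call two paths related if they have the same increments on some interval. This relation is $\P\otimes\P$-null, so by \cite{Myc67} every compact set of positive measure contains a perfect set of pairwise unrelated paths. A given path is related to only countably many of these. Transfinite induction over the compact sets of positive measure now gives disjoint sets $S_0,S_1$ of full outer measure whose union contains no two related paths. On $S_0\cup S_1$ locality is vacuous. Moreover, let $F_{s,t}(x)$ be the length of the set of $u\in(s,t)$ near which $x$ has the same increments as some path in $S_1$. Then $F$ is pathwise local, additive and Lipschitz on all of $\Omega$. Since $F_{0,1}=i$ on $S_i$, it is not of the form \eqref{eq:class}.
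\end{rem}

\end{document}
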